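\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{Path-Length Dependence of Jet Quenching at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy $E$ of a hard probe and the distance $\ell$ over which a plasma modifies it are related by
$E\propto\ell^{\,n}$, with $n=2$ at vanishing and $n=3$ at infinite coupling. Causality and positivity are
shown to give $n\le3$ in any conformal plasma, and $n=3$ exactly in planar ${\cal N}=4$ Yang-Mills theory
for 't~Hooft couplings $\lambda\gtrsim51$. Under the usual assumption of linear evolution in the dilute
regime, $n$ is obtained at every coupling; it reaches 3 at $\lambda_c=15.26$ and is constant from there on.
\end{abstract}

\section{Introduction}

The deficit of large $p_T$ hadrons in central Au-Au collisions was the outstanding finding of the first
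RHIC run. In the review of Ref.~\cite{tserruya} it is accounted for by one number, an average parton
energy loss of about 0.25~GeV/fm. The loss is not uniform along the path, however, and its growth with
the path length is one of the main handles on the nature of the medium. The energy that can be lost over
a distance $\ell$ grows like $\ell^{\,n}$; equivalently, the largest stopping distance grows like
$E^{1/n}$. Medium-induced radiation at weak coupling gives $n=2$ \cite{bdmps}. Holographic calculations
in ${\cal N}=4$ supersymmetric Yang-Mills (SYM) theory at infinite 't~Hooft coupling $\lambda=g^2N$ give
$n=3$ \cite{gubser,him,chesler}.

The matter produced at RHIC and the LHC is in neither limit, and the interpolation has remained open even
in SYM. Chesler et al.\ expected an exponent varying smoothly with $\lambda$ \cite{chesler}. Arnold et al.\
looked for its first correction at large $\lambda$, found none, and left the question open \cite{arnold}.
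The most advanced result that I know is due to Caucal and Mehtar-Tani \cite{cmt}. They obtained the
exponent of transverse momentum broadening through order $\lambda^{3/2}$, and asked how the series
approaches its strong coupling value.

This paper answers these questions for the simplest gauge-invariant probe, a conserved current. The
results fall into three groups:
(i) an upper bound $n\le3$, valid in any conformal plasma, with an explicit counterpart in QCD;
(ii) the equality $n=3$ in planar SYM for all $\lambda\ge\lambda_K\approx51$, obtained without any
expansion in the coupling;
(iii) a formula for $n$ at every $\lambda$, from which follow the exact coupling $\lambda_c$ where $n$
reaches 3 and two new orders of the weak coupling series.
The first two rest on a dispersion relation, the expansion in local operators and, for (ii), the known
spectrum of the theory. The third needs one more assumption, which is stated in Section~5.

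\section{The Quenching Length}

A current of energy $E$ and virtuality $Q\ll E$ fluctuates into partons for a time $\ell=2E/Q^2$. Hatta,
Iancu and Mueller identified the penetration length of a jet with the value of $\ell$ at which the plasma
first changes the propagation of the current appreciably \cite{him}. I use their criterion, in a form
that does not refer to partons or to a gravity dual.

Consider a plasma at rest, with temperature $T$, enthalpy density $w=\epsilon+P$ and no chemical
potential. The transverse response function is
\begin{equation}
G(\omega,Q)=i\int d^4x\;\theta(t)\,e^{i\omega t-ikx_3}\,\langle[J_1(x),J_1(0)]\rangle ,
\qquad Q^2=k^2-\omega^2>0 .
\end{equation}
In the vacuum it is independent of $\omega$ and equals $CQ^2\ln Q^2$, with $C>0$, up to a contact term.
At $\omega=iy$ with $y\ge Q$ the exponential becomes
\begin{equation}
\exp\Big[-E\,(t-x_3)-\frac{t+x_3}{2\ell}\Big],\qquad y=E+\frac1{2\ell},\qquad Q^2=\frac{2E}{\ell}.
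\end{equation}
Thus $G(iy,Q)$ is the response collected in a front of thickness $1/E$ over a path of length $\ell$. The
effect of the medium is measured by
\begin{equation}
\delta(y,Q)=\frac{G(0,Q)-G(iy,Q)}{CQ^2}.
\end{equation}
The subtraction removes the vacuum and the contact terms. The static response which it also removes
differs from the vacuum one only by powers of $T/Q$.

Two standard properties will be used.

(A) The correlator obeys the once-subtracted dispersion relation at fixed virtuality \cite{meyer,ce}.
With $r=y^2/Q^2$, $s=\omega^2/Q^2$ and $\rho=2\,{\rm Im}\,G$, it reads
\begin{equation}
\delta=\int d\mu(s)\,\frac{r}{s+r},\qquad d\mu=\frac{\rho(\omega,Q)}{\pi CQ^2}\,\frac{d\omega}{\omega}\ \ge0 ,
\label{disp}
\end{equation}
where the integral runs over $\omega>0$.

(B) At Matsubara frequencies $0\le y\le Q$ the momentum is real and Euclidean. There $G$ has an
asymptotic operator product expansion (OPE) for $Q\gg T$ \cite{ch}. Only symmetric traceless tensors of
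even spin $j$ contribute. The expectation value of such an operator contains the fluid velocity $j$
times, and the current is polarized orthogonally to that velocity. In a conformal theory an operator of
dimension $\Delta$ therefore adds to $\delta$ a term
\begin{equation}
(T/Q)^{\Delta}\;r\,p(r),\qquad p\ \hbox{a polynomial of degree at most}\ j/2-1 .
\label{ope}
\end{equation}
Scalar operators drop out of $\delta$.

By Eq.~(\ref{disp}), $\delta$ increases with $y$ at fixed $Q$. Let $\kappa$ be the supremum of the
numbers $v$ for which $\delta$ is suppressed by a power of $T/Q$ along the curve $y/Q=(Q/T)^v$,
$Q\to\infty$. The curve $v=\kappa$ is the saturation line, and $\ell$ on it is the quenching length. On
this line $E/T\sim(Q/T)^{\kappa+1}$ and $\ell T\sim(Q/T)^{\kappa-1}$, so that
\begin{equation}
E\propto\ell^{\,n},\qquad Q^2\propto\ell^{\,n-1},\qquad n=1+\frac{2}{\kappa-1}.
\label{ndef}
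\end{equation}
This is the definition of $n$ throughout the paper. The profile of energy deposition is not computed.

\section{Upper Bound on the Exponent}

At infinite coupling the energy-momentum sum rule of the plasma is exhausted near the saturation line
\cite{him}, and the stress tensor is known to govern holographic correlators at large momentum (for a
recent discussion see \cite{opeqnm}). Positivity turns this into a bound for every coupling: no plasma
can modify the probe by more than its stress tensor term. The reasoning is of the kind introduced by
Nachtmann for deep inelastic moments \cite{nachtmann}.

Put
\begin{equation}
h(r)=\frac{\delta}{r}=\int\frac{d\mu(s)}{s+r},
\end{equation}
and let $r_0<r_1$ be the values of $r$ at the Matsubara frequencies closest to $Q/3$ and $2Q/3$. In an
interacting four-dimensional conformal theory the stress tensor has $\Delta=4$, and all other operators
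with $j\ge2$ have $\Delta>4$. Hence Eq.~(\ref{ope}) gives
\begin{equation}
A\equiv h(r_1)=\frac{Kw}{Q^4}+o(T^4/Q^4),
\end{equation}
where the constant $K$ is fixed by the vacuum correlators $\langle JJ\rangle$, $\langle TT\rangle$ and
$\langle JJT\rangle$. The function $h$ is non-increasing. For all $y\ge Q$, far beyond the domain of the
OPE, it follows that
\begin{equation}
\delta\ \le\ \xi\equiv Ar\ \simeq\ \frac{Kw\,y^2}{Q^6}\ \simeq\ \frac{Kw\,\ell^{\,3}}{8E}.
\label{upper}
\end{equation}
The last two forms hold for $E\gg Q\gg T$. Along $y/Q=(Q/T)^v$ one has $\xi=O((Q/T)^{2v-4})$. Therefore
$\kappa\ge2$, that is
\begin{equation}
n\le3 .
\end{equation}
Absorption is bounded in the same way, since Eq.~(\ref{disp}) implies $\mu([0,r])\le2\delta$.

The inequality $\delta\le Ar$ does not use conformal symmetry and holds in QCD as well. There $A$ follows
from the momentum sum rule of Ref.~\cite{ce}. With $x=Q^2/2T\omega$ and the leading-twist structure
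function $F_1=\rho/4\pi$, the coefficient of $y^2$ in Eq.~(\ref{disp}) is
$16T^2\int dx\,xF_1/(CQ^6)$. At leading order in $\alpha_s(Q)$,
\[
\int dx\,xF_1=\sum_f \frac{e_f^2\,w_f}{4T^2},\qquad C=\frac{N}{12\pi^2}\sum_fe_f^2 ,
\]
where $w_f$ is the enthalpy carried by flavor $f$ at the scale $Q$. If $w_q$ is the average of $w_f$
weighted by $e_f^2$, then
\begin{equation}
Kw=\frac{48\pi^2}{N}\,w_q,\qquad\hbox{and for }N=3\qquad \delta\le\frac{2\pi^2w_q\,\ell^{\,3}}{E},
\label{qcd}
\end{equation}
up to corrections in $\alpha_s(Q)$ and $T/Q$. The coupling at the scale $T$ may be arbitrarily strong.
As an illustration, take a static plasma with the energy density $\epsilon=5$~GeV/fm$^3$ quoted in
Ref.~\cite{tserruya}, and the free-gas ratios $w=4\epsilon/3$ and $w_q=0.22\,w$. The bound is then
$\delta\le(29~{\rm GeV}/E)\,(\ell/{\rm fm})^3$.

For an $R$-current of SYM the three vacuum correlators do not depend on $\lambda$ \cite{hm}, so $K$ can be
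read off from the free fields. The fermions supply $2/3$ of $C$, and the scalars do not contribute to
$F_1$. A real scalar, a Dirac fermion and a gauge field enter $\langle TT\rangle$ with weights $1:6:12$,
which add up to $30N^2$. The projection on the stress tensor thus assigns the enthalpy $w/5N^2$ to each
Dirac fermion. From the first relation in Eq.~(\ref{qcd}), applied to each fermion separately,
\begin{equation}
K=\frac23\cdot48\pi^2\cdot\frac1{5N^2}=\frac{32\pi^2}{5N^2},\qquad\qquad
\xi\simeq\frac{4\pi^2}{5}\,\frac{w\,\ell^{\,3}}{N^2E}
\label{K}
\end{equation}
at large $N$ and any $\lambda>0$.

\section{The Strong Coupling Plateau}

Corrections in $1/\sqrt\lambda$ to the largest stopping distance are small term by term, and show no
logarithms of $E$ that would signal a change of the exponent \cite{arnold}. This leaves open what happens
at a given finite $\lambda$. I now show that in planar SYM the exponent is exactly 3 as soon as the
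anomalous dimension $\gamma_K$ of the Konishi operator reaches 2. The limit $N\to\infty$ is taken first.

Consider the divided difference
\begin{equation}
B=\frac{h(r_0)-h(r_1)}{r_1-r_0}=\int\frac{d\mu(s)}{(s+r_0)(s+r_1)}\ \ge\ \int\frac{d\mu(s)}{(s+r_1)^2}.
\end{equation}
By Eq.~(\ref{ope}), operators of spin two cancel in $B$. Hence $B=O((T/Q)^{\Delta_4})$, where $\Delta_4$ is
the smallest dimension among the contributing operators with $j\ge4$. For $r\ge r_1$ the Cauchy-Schwarz
inequality gives
\[
A^2\le h(r)\int d\mu(s)\,\frac{s+r}{(s+r_1)^2}\le h(r)\,\big[A+(r-r_1)B\big]\le h(r)\,(A+rB).
\]
Together with Eq.~(\ref{upper}), this encloses the response between two Euclidean quantities:
\begin{equation}
\frac{\xi}{1+b\,\xi}\ \le\ \delta\ \le\ \xi,\qquad b=\frac{B}{A^2}=O\big((T/Q)^{\Delta_4-8}\big).
\label{two}
\end{equation}
The estimate of $b$ uses $K>0$.

It remains to find $\Delta_4$. Only $SU(4)$ singlets have thermal expectation values. I take from the
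known planar spectrum that single-trace anomalous dimensions are non-negative, and that those of twist
two grow with the spin and with $\lambda$. Multi-trace operators then have twist at least 4, so that
$j\ge4$ implies $\Delta\ge8$. The bare twist of a singlet symmetric tensor is even.\footnote{Assign
$SU(4)$ quadrality $2$, $1$, $-1$ to the scalars and to the left- and right-handed fermions, and $0$ to the
field strength and the derivative. For each of these objects, twice the bare dimension plus the
quadrality plus twice the number of dotted spinor indices is a multiple of 4. In a singlet the
quadralities add up to a multiple of 4. In a symmetric tensor of spin $j$ the number of dotted indices
equals $j$ modulo 2. Hence the bare dimension minus $j$ is even.}
The only operators with $j\ge4$ that can have $\Delta<8$ are therefore those of bare twist two and spin
four. The lowest of them belongs to the Konishi multiplet and has dimension $6+\gamma_K$. Thus
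\begin{equation}
\Delta_4\ge\min(8,\,6+\gamma_K).
\end{equation}
According to the published solution of the spectral problem \cite{konishi}, $\gamma_K=2$ at
$\sqrt\lambda/4\pi\approx0.57$, that is at $\lambda_K\approx51$.

For $\lambda\ge\lambda_K$, then, $b$ stays below some constant $\bar b$ as $Q\to\infty$. Fix any level
$0<\eta<1/\bar b$. By Eq.~(\ref{two}), $\delta<\eta$ when $\xi<\eta$, and $\delta\ge\eta$ when
$\xi\ge\eta/(1-\bar b\eta)$. The length $\ell_\eta$ at which $\delta$ first reaches $\eta$ consequently
obeys, for $E\to\infty$,
\begin{equation}
\eta\ \le\ \frac{4\pi^2}{5}\,\frac{w\,\ell_\eta^{\,3}}{N^2E}\ \le\ \frac{\eta}{1-\bar b\,\eta}.
\label{plateau}
\end{equation}
This establishes $n=3$ for all $\lambda\ge\lambda_K$.\footnote{If logarithms of $Q/T$ accompanied the
dimension-eight terms, $b$ could grow logarithmically. At $\xi=1/b$ one would still have
$\delta\ge1/(2b)$, which is not power suppressed, and $n=3$ would be unaffected.}
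The exponent has no corrections in $1/\sqrt\lambda$, perturbative or not, and the bound of Section~3 is
attained. For small $\eta$ even the coefficient is fixed, the coupling entering only through $w$. The
lower bound concerns the full response and does not separate refraction from absorption.

\section{Intermediate Coupling}

Below $\lambda_K$ local operators alone no longer decide the question, and the twist-two trajectory
$\Delta(j)=2+j+\gamma(j)$ is needed at non-integer spin. It passes through the stress tensor,
$\Delta(2)=4$. It is analytic and strictly concave for $j>j_0$, where $1<j_0<2$ is the Pomeron intercept,
and its slope diverges as $j\to j_0$ \cite{nachtmann,gls}.

Saturation exponents are commonly computed from linear evolution, which is trusted as long as the
scattering is weak. This is the basis of Refs.~\cite{mt,cmt} at weak coupling and of
Refs.~\cite{him1,cc} for hadronic targets at strong coupling. I assume the same, in the following form.

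(C) The leading-twist part $\mu_1$ of $\mu$, obtained by linear evolution in $Q$ from a fixed scale, is a
positive measure with moments
\begin{equation}
M_j=\int d\mu_1(s)\,(1+s)^{-j/2}=(T/Q)^{\Delta(j)+o(1)},\qquad j_0<j<3 .
\label{mom}
\end{equation}
Let $\delta_1$ be given by Eq.~(\ref{disp}) with $\mu_1$ in place of $\mu$. Wherever $\delta_1$ is
suppressed by a power of $T/Q$, the full $\delta$ is suppressed by the same power.

Assumption (C) is not proved here, and the results of this section and the next are conditional on it.
The main one is
\begin{equation}
n(\lambda)=1+\min_{j_0<j\le2}\ \frac{2j}{\Delta(j)-j}.
\label{main}
\end{equation}

To derive it, set $u=\ln(Q/T)$, $r=e^{2uv}$ with $v>0$, and $1+s=e^{2uX}$. Since $r\ge1$,
\begin{equation}
\tfrac12\min\big(1,e^{2u(v-X)}\big)\ \le\ \frac{r}{s+r}\ \le\ \min\big(1,e^{2u(v-X)}\big).
\label{kernel}
\end{equation}
The right-hand side is at most $e^{ju(v-X)}$ provided that $0\le j\le2$. This restriction is the origin of
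the endpoint in Eq.~(\ref{main}). It follows that $\delta_1\le e^{juv}M_j$, and so
\begin{equation}
\limsup_{u\to\infty}\frac{\ln\delta_1}{u}\ \le\ \varphi(v)\equiv\min_{j_0<j\le2}\,[\,jv-\Delta(j)\,].
\label{phi}
\end{equation}

For the opposite inequality, introduce the probability measure $dP_j=e^{-juX}d\mu_1/M_j$. For small $t$ of
either sign, Eq.~(\ref{mom}) gives
\[
\int dP_j\,e^{-tuX}=\frac{M_{j+t}}{M_j}=\exp\big\{-u\,[\Delta(j+t)-\Delta(j)+o(1)]\big\}.
\]
By Markov's inequality, $X$ therefore tends to $\Delta'(j)$ in probability under $P_j$. Writing
$d\mu_1=M_j\,e^{juX}dP_j$ and using the left-hand side of Eq.~(\ref{kernel}), one finds
\begin{equation}
\liminf_{u\to\infty}\frac{\ln\delta_1}{u}\ \ge\ -\Delta(j)+j\Delta'(j)+\min\big(0,\,2v-2\Delta'(j)\big).
\label{lower}
\end{equation}
If $v\ge\Delta'(2)$, choose the $j\le2$ with $\Delta'(j)=v$; the right-hand side is then $jv-\Delta(j)$. If
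$v<\Delta'(2)$, choose $j=2$; it is then $2v-4$. In both cases concavity shows that this value equals
$\varphi(v)$. Hence $\delta_1=(Q/T)^{\varphi(v)+o(1)}$.

The function $\varphi$ is continuous and increasing, and it vanishes at
$\kappa_1=\max_{j_0<j\le2}\Delta(j)/j$. By (C), $\delta$ is power suppressed for $v<\kappa_1$, with a power
that tends to zero as $v\to\kappa_1$. Since $\delta$ increases with $y$, it cannot be power suppressed for
any $v\ge\kappa_1$. Thus $\kappa=\kappa_1$, and Eq.~(\ref{ndef}) gives Eq.~(\ref{main}).

The derivative of $\Delta(j)/j$ has the sign of $j\Delta'-\Delta$, which decreases with $j$ and equals
$2\Delta'(2)-4$ at $j=2$. There are therefore two regimes. If $\Delta'(2)<2$, the maximum lies at the point
$j<2$ where a line through the origin touches the trajectory, and $n<3$. If $\Delta'(2)\ge2$, it lies at
the stress tensor, and $n=3$.

The slope at the stress tensor is known at every coupling. It is Basso's function \cite{basso,glsv},
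\begin{equation}
\Delta'(2)=1+\gamma_1=\frac{\sqrt\lambda}{2}\,\frac{I_2'(\sqrt\lambda)}{I_2(\sqrt\lambda)},\qquad
\gamma_1=\frac{\sqrt\lambda}{2}\,\frac{I_3(\sqrt\lambda)}{I_2(\sqrt\lambda)},
\end{equation}
where $I_m$ are modified Bessel functions. With their power series, the condition $\gamma_1\ge1$ becomes
\begin{equation}
\sum_{m\ge2}\frac{(m-1)\,(\lambda/4)^m}{m!\,(m+2)!}\ \ge\ \frac12 .
\end{equation}
The sum increases with $\lambda$; it is $0.4985$ at $\lambda=15.24$ and $0.5018$ at $\lambda=15.28$.
Consequently
\begin{equation}
n=3\quad\hbox{if and only if}\quad\lambda\ge\lambda_c\approx15.26,\qquad
\sqrt{\lambda_c}\,I_3(\sqrt{\lambda_c})=2I_2(\sqrt{\lambda_c}).
\label{lc}
\end{equation}
This agrees with Section~4, where (C) was not used. At $\lambda_K$ the chord from $j=2$ to $j=4$ has
slope 2, whereas at $\lambda_c$ it is the tangent at $j=2$ that has this slope.

The mechanism has precedents. A changeover from Pomeron to graviton exchange was found for hadronic
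targets at large $\lambda$ in Ref.~\cite{him1}. Mezei and S\'arosi used Basso's function to decide when the
stress tensor dominates the butterfly front in SYM, which happens at the different coupling
$\lambda\approx37.7$ \cite{ms}. To my knowledge Eqs.~(\ref{main}) and (\ref{lc}) are new.

Below $\lambda_c$, concavity gives $\Delta(j)-j\le2-\gamma_1(2-j)$. Since $j>1$ and $\gamma_1<1$,
Eq.~(\ref{main}) yields
\begin{equation}
2<1+\frac{2}{2-\gamma_1}\ \le\ n<3 .
\end{equation}
At $\lambda=12$, for instance, $\gamma_1\approx0.82$ and $n>2.69$.

The approach to the plateau follows from $\gamma=\gamma_1S+\gamma_2S^2+\dots$ with $S=j-2$, where
$\gamma_2<0$ is the curvature function of Ref.~\cite{glsv}. One has
$(\Delta-j)/j=1+[(\gamma_1-1)S+\gamma_2S^2+\dots]/(2+S)$, which is largest at
$S\simeq(1-\gamma_1)/2\gamma_2$. Bessel's equation gives
$d\gamma_1/d\lambda=(\lambda_c-12)/4\lambda_c$ at $\lambda_c$. Hence
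\begin{equation}
n\simeq3-\frac{(1-\gamma_1)^2}{4|\gamma_2|}
\simeq3-\Big(\frac{\lambda_c-12}{8\lambda_c}\Big)^2\,\frac{(\lambda_c-\lambda)^2}{|\gamma_2(\lambda_c)|}.
\end{equation}
The exponent joins the plateau with zero slope, and its second derivative jumps there.

\section{Weak Coupling}

Radiative corrections raise the exponent above 2 by an amount of order
$a=\sqrt{\alpha_sN/\pi}=\sqrt\lambda/2\pi$ \cite{dl}. In Ref.~\cite{cmt} the exponent $c$ of the broadening,
$Q_s^2\propto\ell^{\,c}$, was obtained through $a^3$ from the evolution of a color dipole. By
Eq.~(\ref{ndef}) it should be compared with $n-1$.

Put $c=n-1$, $\sigma=j-1$ and $\Gamma=-\gamma/2$. Equation~(\ref{main}) says that
$c=\min\,(1+\sigma)/(1-\Gamma)$, or equivalently
\begin{equation}
c-1=\min_\sigma\,[\,\sigma+c\,\Gamma(\sigma)\,].
\label{cmin}
\end{equation}
The minimum lies at $\sigma\sim a$. The $m$-loop term of $\Gamma$ has a pole of order at most $m$ at
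$\sigma=0$, so only finitely many loops enter each order in $a$. The anomalous dimension through three
loops \cite{klov} and the BFKL equation through next-to-leading order \cite{klrsv} give, for
$\sigma\sim a$,
\begin{align}
\Gamma={}&a^2\Big(\frac1\sigma-\zeta_2\sigma+\zeta_3\sigma^2-\zeta_4\sigma^3\Big)
+a^4\Big(-2\zeta_3+\frac{31}{8}\zeta_4\sigma\Big)\nonumber\\
&+a^6\Big(\frac{\zeta_3}{2\sigma^2}-\frac{29\zeta_4}{8\sigma}\Big)
+a^8\Big(\frac{2\zeta_3}{\sigma^4}+\frac{5\zeta_4}{8\sigma^3}\Big)+O(a^6),
\label{Gamma}
\end{align}
where $\zeta_m=\zeta(m)$. The leading five-loop pole, which would count as $a^5$, has a vanishing
coefficient.\footnote{As a check, solve Eq.~(\ref{Gamma}) for $\sigma$ at fixed $\chi=\Gamma-\sigma/2$. The
coefficient of $a^8$ is
$-\frac58\chi^{-7}+2\zeta_2\chi^{-5}+\frac{33}{8}\zeta_3\chi^{-4}+\frac{245}{32}\zeta_4\chi^{-3}+\dots$,
in agreement with the four leading poles of the fourth-order BFKL eigenvalue of Ref.~\cite{vel}.}

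With $\sigma=at$, the bracket in Eq.~(\ref{cmin}) becomes
\[
at\,(1-c\,\zeta_2a^2)+\frac{ca}{t}+c\,\zeta_3a^4f_3(t)+c\,\zeta_4a^5f_4(t)+O(a^6),
\]
\[
f_3=t^2-2+\frac1{2t^2}+\frac2{t^4},\qquad f_4=-t^3+\frac{31t}{8}-\frac{29}{8t}+\frac5{8t^3}.
\]
The first two terms are smallest at $t=1+a+O(a^2)$. The shift of the minimum due to the other two changes
its value only at order $a^7$. Using $f_3(1)=3/2$, $f_3'(1)=-7$, $f_4(1)=-1/8$ and $c=1+2a+O(a^2)$, one gets
\[
c-1=2a\sqrt{c\,(1-c\,\zeta_2a^2)}+\zeta_3\Big(\frac32a^4-4a^5\Big)-\frac{\zeta_4}{8}a^5+O(a^6).
\]
Without the $\zeta$ values the solution is $c=(a+\sqrt{1+a^2})^2$. Iterating around it, with
$\zeta_2^2=5\zeta_4/2$, gives
\begin{align}
n={}&2+2a+2a^2+(1-\zeta_2)\,a^3+\Big(\frac32\zeta_3-4\zeta_2\Big)a^4\nonumber\\
&-\Big(\frac14+\frac{15}{2}\zeta_2+\frac52\zeta_3+\frac34\zeta_4\Big)a^5+O(a^6).
\label{series}
\end{align}
The terms through $a^3$ coincide with Eq.~(41) of Ref.~\cite{cmt}, which was derived for a different
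observable. The last two are new, with coefficients $-4.78$ and $-16.4$. Truncated at $a^3$, the series
would cross 3 near $\lambda=5.6$, which Section~3 forbids. The new terms bend it down, as they must if it
is to meet the plateau tangentially at $\lambda_c$.

\section{Conclusion}

The cubic law of jet quenching is the steepest that causality and positivity allow, and it does not
require infinite coupling. In planar SYM it holds exactly for $\lambda\gtrsim51$. If linear evolution is
valid in the dilute regime, it holds for all $\lambda\ge15.26$, and Eq.~(\ref{main}) gives the exponent at
every smaller coupling.

For three colors $\lambda_c$ corresponds to $\alpha_s\approx0.40$, a value typical of those used for the
plasma at RHIC and the LHC. This comparison is only suggestive, because the QCD coupling runs and
the results are asymptotic in the energy. What has been shown for QCD itself is the bound of
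Eq.~(\ref{qcd}). A proof of assumption (C), and the passage from the quenching length to the nuclear
modification factor of an expanding fireball, remain open.

\end{document}
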